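\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CN}{Ct_{\N}}
\newcommand{\CE}{Ct^{E}_{\R}}
\newcommand{\CI}{Ct^{I}_{\R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{A direct comparison of two hierarchies of total functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{domains, signed digits, continuous functionals, coincidence problem, Erd\H{o}s space}

\begin{abstract}
Normann proved that the extensional and the intensional total functionals over the reals agree at type $n+1$ exactly when the continuous real-valued functions induce a zero-dimensional topology on the Kleene-Kreisel functionals of type $n$. We give a short proof, by showing directly that each of the two statements holds if and only if $n\leq 1$. Schr\"oder's negative solution of the coincidence problem is thus proved at the same time.

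The main tool is a functional defined by a shortest path formula. It provides an explicit extensional functional of type 3 that has no intensional representative.
\end{abstract}

\maketitle

\section{Introduction}

A program may receive a real number through the rational intervals that contain it, or as a stream of signed binary digits. The first representation is called \emph{extensional}, since all information about a given real is consistent. The second is called \emph{intensional}, since a program can tell apart two streams with the same value. Each leads to a typed hierarchy of domains, and by collapsing the hereditarily total objects we get two hierarchies of functionals over $\R$, denoted by $\CE(k)$ and $\CI(k)$.

The \emph{coincidence problem} asks whether these are the same, that is, whether a total functional available in one style of programming is also available in the other. It was posed by Bauer, Escard\'o and Simpson \cite{BES}, who obtained coincidence up to type 2 and connected type 3 with the topology of the Kleene-Kreisel functionals $\CN(k)$. Normann \cite{Nor05} turned this connection into an equivalence at every type, the equivalence of i) and iii) below. Here $\mathcal R(T)$ is the space $T$ with the topology induced by its continuous real-valued functions, and \emph{zero-dimensional} means having a base of clopen sets.

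\begin{thm}\label{main}
For each $n\in\N$ the following are equivalent:
\begin{itemize}
\item[i)] $\CI(n+1)=\CE(n+1)$ as sets.
\item[ii)] $\CI(n+1)=\CE(n+1)$ as topological spaces.
\item[iii)] $\mathcal R(\CN(n))$ is zero-dimensional.
\item[iv)] $n\leq 1$.
\end{itemize}
\end{thm}

Normann's proof works at all types. It uses embeddings of the Kleene-Kreisel hierarchy into both real hierarchies, an approximation lemma, and a second presentation $Ct^S_{\R}$ of $\CI$, taken from \cite{Nor04}, for which a density theorem holds. Schr\"oder \cite{Sch} later showed that iii) fails for $n\geq 2$, by exhibiting a subspace of $\ell_1$ that is not zero-dimensional as a retract of $\CN(2)$. He then applied Normann's theorem to conclude that i) fails for $n\geq2$.

So Theorem \ref{main} is known, and our contribution is the proof. We will compare each of i)--iii) with iv). All the work then takes place at types $\leq 3$, and none of the constructions just listed is needed. Apart from elementary domain theory and topology, we only assume the usual description of $\CN$ and $\CE$ by convergent sequences.

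The plan for the negative part is as follows. Let $\mu(A)=\sum_{n\in A}1/n$. The sets $A$ with $\mu(A)<\infty$ form a metric space in which $\mu$ is unbounded on every clopen neighbourhood of $\emptyset$. We store the sums $\mu(A\cap(a,b])$ in a functional $F_A$ of type 2, and find a continuous $\Phi$ with $\Phi(F_A)\geq\mu(A)$. Either of i) and iii) would then give a clopen neighbourhood on which $\mu$ is bounded.

The idea of using a space of this kind, and of storing its block sums in a functional of type 2, is Schr\"oder's \cite{Sch}. The argument about clopen sets goes back to Erd\H{o}s \cite{Erd}. We add two things. A shortest path formula for $\Phi$ replaces Schr\"oder's retraction. A realization lemma, which asks for clopen neighbourhoods only where a function is nonzero, gives both the coincidence at low types and the counterexample over the reals.

\subsection*{Organization}
Section \ref{sec2} fixes the notation. In Section \ref{sec3} we prove the realization lemma and the coincidence at types $\leq2$. The two counterexamples are constructed in Section \ref{sec4}, and Theorem \ref{main} is deduced in Section \ref{sec5}. Section \ref{sec6} contains some closing comments.

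\section{Background}\label{sec2}

Domains are bounded complete and $\omega$-algebraic, and carry the Scott topology; see \cite{AJ}. We will use that this topology has a countable base, that application is jointly continuous, and that for domains $P,Q$ and a space $Z$, a continuous map $Z\times P\to Q$ induces a continuous map from $Z$ to the domain $P\to Q$.

The spaces $\CN(k)$ and $\CE(k)$ are the extensional collapses, with the quotient topology, of the hereditarily total objects of pure type $k$ over $\N_\bot$ and over the domain of ideals of closed rational intervals, respectively. We only need the following standard description of them. See \cite{Sca,Hyl,Nor99} for $\CN$ and \cite{Nor01} for $\CE$.

\begin{prop}\label{lim}
Let $Ct$ be $\CN$ or $\CE$, so that $Ct(0)$ is $\N$ or $\R$ with its usual topology. Each $Ct(k)$ is a sequential space, and $Ct(k+1)$ consists of all continuous maps $Ct(k)\to Ct(0)$. Moreover, $F_i\to F$ in $Ct(k+1)$ if and only if $F_i(y_i)\to F(y)$ whenever $y_i\to y$ in $Ct(k)$.
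\end{prop}

In particular, $\CN(1)$ is the Baire space $\N^\N$, and $\CE(1)$ is the metrizable space $C(\R)$ with uniform convergence on compact sets.

\begin{defi}
Let $D$ be the set of sequences $d=d_0d_1d_2\cdots$ with $d_0\in\Z$ and $d_m\in\{-1,0,1\}$ for $m\geq1$. Write $d|m=d_0\cdots d_m$. The domain $I(0)$ consists of the elements of $D$ and their finite initial segments, including the empty one, ordered by extension. Let $I(k+1)$ be the domain $I(k)\to I(0)$.

We define $\bar I(k)\subseteq I(k)$ and a map $\rho_k$ on $\bar I(k)$ by recursion.
\begin{itemize}
\item $\bar I(0)=D$ and $\rho_0(d)=\sum_{m\geq0}d_m2^{-m}$.
\item $x\in\bar I(k+1)$ if $x$ maps $\bar I(k)$ into $D$ and, for $y\in\bar I(k)$, the real $\rho_0(x(y))$ depends only on $\rho_k(y)$. In that case $\rho_{k+1}(x)$ is the function $\rho_k(y)\mapsto\rho_0(x(y))$.
\end{itemize}
$\CI(k)$ is the range of $\rho_k$, with the quotient topology.
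\end{defi}

This is the hierarchy of \cite{Nor05}; the partial equivalence relation used there relates the elements of $\bar I(k)$ that have the same image under $\rho_k$. Note that $D$ inherits the product topology from $I(0)$, and that
\begin{equation}\label{close}
d|m=d'|m\ \Rightarrow\ |\rho_0(d)-\rho_0(d')|\leq 2^{1-m}.
\end{equation}
We view a convergent sequence with its limit as a continuous map on the one-point compactification $\bar\N=\N\cup\{\infty\}$, a zero-dimensional metrizable space.

\section{The intensional functionals}\label{sec3}

\subsection{Aim and consequences}
We say that a real function \emph{varies by less than $\epsilon$} on a set if any two of its values there differ by less than $\epsilon$. All the intensional objects we need will come from the next two lemmas.

\begin{lem}\label{lift}
Let $X$ have a countable base and let $G:X\to\R$ be continuous. Assume that whenever $G(x)\neq0$ and $\epsilon>0$, there is a clopen neighbourhood of $x$ on which $G$ varies by less than $\epsilon$. Then $G=\rho_0\circ h$ for a continuous $h:X\to D$.
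\end{lem}

\begin{lem}[Realization]\label{real}
Let $k\leq1$ and $Y=\CE(k)$, and assume that $\CI(k)=Y$ as sets. Let $Z$ have a countable base, and let $g:Z\times Y\to\R$ be continuous and satisfy
\begin{itemize}
\item[$(*)$] if $g(z,y)\neq0$ and $\epsilon>0$, then there are a clopen $U\ni z$ and an open $V\ni y$ such that $g$ varies by less than $\epsilon$ on $U\times V$.
\end{itemize}
Then there is a continuous $j:Z\to\bar I(k+1)$ with $\rho_{k+1}(j(z))=g(z,\cdot)$ for all $z$.
\end{lem}

Condition $(*)$ is automatic when $Z$ is zero-dimensional. We postpone the two proofs, and first derive the positive part of Theorem \ref{main}.

\begin{thm}\label{low}
For $k\leq2$ we have $\CI(k)=\CE(k)$ as topological spaces. Moreover, $\CI(3)\subseteq\CE(3)$.
\end{thm}

\begin{proof}
We prove the following for $k\leq2$.
\begin{itemize}
\item[$(H_k)$] $\rho_k$ is a continuous map from $\bar I(k)$ onto $\CE(k)$, and every convergent sequence in $\CE(k)$, with its limit, is the image of one in $\bar I(k)$.
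\end{itemize}
This gives the equality of the topologies. Indeed, if $\rho_k^{-1}[O]$ is open, then $O$ is sequentially open in $\CE(k)$ by $(H_k)$, and hence open. So $\rho_k$ is a quotient map onto $\CE(k)$.

$(H_0)$ follows from \eqref{close} and Lemma \ref{lift} with $X=\bar\N$.

Assume $(H_k)$. Let $x_i\to x$ in $\bar I(k+1)$ and $y_i\to y$ in $\CE(k)$. Lifting the second sequence to $\bar I(k)$ and using the continuity of application, we get
$$\rho_{k+1}(x_i)(y_i)\to\rho_{k+1}(x)(y).$$
By Proposition \ref{lim}, the case $x_i=x$ shows that $\CI(k+1)\subseteq\CE(k+1)$, and the general case shows that $\rho_{k+1}$ is continuous into $\CE(k+1)$.

Assume in addition that $k\leq1$, and let $F_i\to F_\infty$ in $\CE(k+1)$. The function $g(i,y)=F_i(y)$ is sequentially continuous on the metrizable space $\bar\N\times\CE(k)$, so Lemma \ref{real} lifts the sequence to $\bar I(k+1)$. Constant sequences show that $\rho_{k+1}$ is onto. This proves $(H_{k+1})$.
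\end{proof}

\subsection{The construction}
For zero-dimensional $X$, Lemma \ref{lift} is the familiar lifting property of signed digits. That property, and the use of compactness at type 1 below, are also the basis for the treatment of the low types in \cite{BES}. The care we take near the zeros of $G$ has a counterpart in the normalizer of \cite[Section 5]{Nor05}, and the extension to partial objects is an adaptation of Scott's formula \cite{Sco}.

\begin{proof}[Proof of Lemma \ref{lift}]
We first approximate $G$ uniformly by locally constant functions. Given $\epsilon>0$, cover $\{G\neq0\}$ by countably many clopen sets on which $G$ varies by less than $\epsilon$. Subtracting from each set the earlier ones, we make them disjoint. Call the resulting nonempty sets \emph{pieces}. On each piece where $|G|\geq\epsilon$ throughout, let $G'$ be constant and equal to one of the values of $G$ on that piece. Let $G'=0$ everywhere else. Then $|G-G'|<2\epsilon$. Further, $G'$ is constant on each piece and on $\{|G|<\epsilon\}$. These open sets cover $X$, so $G'$ is locally constant.

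Now choose locally constant $G_m$ with $|G-G_m|\leq2^{-m-1}$. We define locally constant digits $d_m$ so that $u_m=\sum_{i\leq m}d_i2^{-i}$ satisfies $|G-u_m|\leq2^{-m}$. Let $d_0=\lfloor G_0+\frac12\rfloor$. For $m\geq1$ put
$$t=2^m(G-u_{m-1}),\qquad t'=2^m(G_m-u_{m-1}).$$
Let $d_m$ be $1$ where $t'>\frac12$, be $-1$ where $t'<-\frac12$, and be $0$ elsewhere. Since $|t|\leq2$ and $|t-t'|\leq\frac12$, we have $|t-d_m|\leq1$, as required. Let $h=d_0d_1d_2\cdots$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{real}]
Let $D_m$ be the compact set $\{d\in D\;;\;|d_0|\leq m\}$. For $x\in\bar I(k)$ and $m\in\N$, define the \emph{cell}
$$C_m(x)=\begin{cases}
\{x'\in I(0)\;;\;x|m\sqsubseteq x'\}&\text{if }k=0,\\
\{x'\in I(1)\;;\;x(d)|m\sqsubseteq x'(d)\text{ for all }d\in D_m\}&\text{if }k=1.
\end{cases}$$
The cells have three properties.
\begin{itemize}
\item[a)] $C_m(x)$ is an open neighbourhood of $x$ in $I(k)$.
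\item[b)] If $m\leq m'$ and $C_{m'}(x')$ meets $C_m(x)$, then $C_{m'}(x')\subseteq C_m(x)$.
\item[c)] If $x'\in C_m(x)\cap\bar I(k)$, then $|\rho_k(x)-\rho_k(x')|\leq2^{1-m}$. For $k=1$ this is meant pointwise on $[-m,m]$.
\end{itemize}
Here b) holds because two initial segments of one sequence are comparable, and c) follows from \eqref{close} and $[-m,m]\subseteq\rho_0[D_m]$. Property a) is clear for $k=0$. For $k=1$ the cell is upwards closed and contains $x$. Suppose that it contains the supremum of a directed family $\{x_i\}$. Since $d\mapsto x(d)|m$ is locally constant, the sets $\{d\in D_m\;;\;x(d)|m\sqsubseteq x_i(d)\}$ form a directed open cover of $D_m$. One of them is all of $D_m$, so some $x_i$ is in the cell. This proves a).

Let $B$ be the set $\bar I(k)$ with the topology generated by the traces of the cells. For fixed $m$, the distinct cells $C_m(x)$ cover $B$ and are disjoint open subsets of $I(k)$, so there are countably many of them. Thus the traces form a countable base of clopen sets for $B$. By c), $\rho_k:B\to Y$ is continuous. Because of $(*)$, Lemma \ref{lift} now applies to the function $g(z,\rho_k(x))$ on $Z\times B$. We get a continuous $h:Z\times B\to D$ with
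$$\rho_0(h(z,x))=g(z,\rho_k(x)).$$

It remains to extend $h$ to $Z\times I(k)$. A \emph{box} is a set $W=U\times C$, with $U\subseteq Z$ open and nonempty and $C$ a cell. Let $\sigma_W$ be the longest common initial segment of the values of $h$ on the nonempty set $W\cap(Z\times B)$. Put
$$\hat h(z,x)=\bigsqcup\{\sigma_W\;;\;W\text{ is a box containing }(z,x)\}.$$
By b), two boxes with a common point intersect in a box. So the set on the right is directed or empty, and has a supremum. For a finite nonempty $\tau\in I(0)$, the set where $\tau\sqsubseteq\hat h$ is the union of the boxes $W$ with $\tau\sqsubseteq\sigma_W$, and this is open by a). Hence $\hat h$ is continuous. It agrees with $h$ on $Z\times B$ because $h$ is continuous there. So $j(z)=\hat h(z,\cdot)$ is as required.
\end{proof}

\section{Two counterexamples}\label{sec4}

\subsection{Aim}
This section is devoted to the following two theorems.

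\begin{thm}\label{disc}
For $k\geq2$, the space $\mathcal R(\CN(k))$ is not zero-dimensional.
\end{thm}

\begin{thm}\label{three}
There is a functional in $\CE(3)$ that is not in $\CI(3)$.
\end{thm}

\subsection{Some machinery}
\begin{defi}
For a set $A$ of positive integers let $\mu(A)=\sum_{n\in A}1/n$. Let $M$ be the set of all $A$ with $\mu(A)<\infty$, with the metric $\mu(A\mathbin{\triangle}A')$.
\end{defi}

This is a known model of complete Erd\H{o}s space, see \cite{DvM}, but we prove what we need. The finite sets are dense, so $M$ has a countable base. Sets at distance less than $1/m$ agree on $(0,m]$, so $A\mapsto A\cap(0,m]$ is locally constant.

\begin{lem}[after Erd\H{o}s \cite{Erd}]\label{erdos}
$\mu$ is unbounded on every clopen $U\subseteq M$ with $\emptyset\in U$.
\end{lem}

\begin{proof}
Suppose that $\mu$ is bounded on $U$. Let $A_0=\emptyset$. Let $A_n=A_{n-1}\cup\{n\}$ if this set is in $U$, and $A_n=A_{n-1}$ if not. All $A_n$ are in $U$, so their union $A$ is in $M$, and $A_n\to A$. Since $U$ is closed, $A\in U$. Since $1/n\to0$, we also have $A_{n-1}\cup\{n\}\to A$, and since $U$ is open, these sets are eventually in $U$. Then $A$ contains all large $n$, and $\mu(A)=\infty$, a contradiction.
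\end{proof}

The next lemma recovers an upper bound for a sum, continuously, from upper bounds for its blocks. The letters $a<b$ range over $\N$.

\begin{lem}\label{path}
Let $X$ be a sequential space, and let $w_{a,b}:X\to[0,\infty)$ be continuous functions such that
\begin{itemize}
\item[$(\dagger)$] $w_{a_i,b_i}(x_i)\to0$ whenever $(x_i)$ converges in $X$, $a_i<b_i$ and $a_i\to\infty$.
\end{itemize}
Then
$$\Phi(x)=\sup_{n}\ \min_{0=a_0<\dots<a_r=n}\ \sum_{i<r}w_{a_i,a_{i+1}}(x)$$
is finite and continuous. If $w_{a,b}(x)\geq\mu(A\cap(a,b])$ for all $a<b$, then $\Phi(x)\geq\mu(A)$.
\end{lem}

\begin{proof}
Let $s_n(x)$ be the minimum in the formula, where $r$ may vary and $s_0=0$. It is the length of a shortest increasing path from $0$ to $n$, when a step from $a$ to $b$ has length $w_{a,b}(x)$. The function $\Phi_m=\max_{n\leq m}s_n$ is continuous. For $n>m$ we have $s_n\leq s_m+w_{m,n}$, and therefore
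$$\Phi_m\ \leq\ \Phi\ \leq\ \Phi_m+\sup_{n>m}w_{m,n}.$$
Let $K\subseteq X$ consist of a convergent sequence and its limit. Every sequence in $K$ has a convergent subsequence, so $(\dagger)$ implies that $\sup_{n>m}w_{m,n}\to0$ uniformly on $K$ as $m\to\infty$. Thus $\Phi$ is finite on $K$, and is the uniform limit there of the $\Phi_m$. Since $X$ is sequential, $\Phi$ is continuous.

Under the last hypothesis, each path from $0$ to $n$ has length at least $\mu(A\cap(0,n])$, which gives $\Phi(x)\geq\mu(A)$.
\end{proof}

\subsection{The construction over $\N$}
\begin{proof}[Proof of Theorem \ref{disc}]
It is enough to find continuous maps $A\mapsto F_A$ from $M$ to $\CN(k)$ and $\Phi:\CN(k)\to\R$ with $\Phi(F_A)\geq\mu(A)$. For then $\{F\;;\;\Phi(F)<\Phi(F_\emptyset)+1\}$ is open in $\mathcal R(\CN(k))$, and a clopen neighbourhood of $F_\emptyset$ inside this set would have a preimage in $M$ contradicting Lemma \ref{erdos}.

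First let $k=2$. Each $p\in\N^\N$ either is of the form $q0^\omega$ or begins with $q0^ac$, for unique $q,a\in\N$ and $c>0$. Let
$$F_A(q0^\omega)=0,\qquad F_A(q0^ac\cdots)=\lfloor q\cdot\mu(A\cap(a,a+c])\rfloor.$$
The map $(A,p)\mapsto F_A(p)$ is locally constant. This is clear at points where $p$ is of the second form. If $p=q0^\omega$, choose $a$ with $q\cdot\mu(A\cap(a,\infty))<1$. The same inequality holds for all $A'$ near $A$, and then $F_{A'}(p')=0$ for all $p'$ beginning with $q0^a$. By Proposition \ref{lim}, $A\mapsto F_A$ is a continuous map into $\CN(2)$.

Let $p_{q,a,b}$ be the sequence $q0^ac0^\omega$ with $c=b-a$. For $F\in\CN(2)$ put
$$w_{a,b}(F)=\min_{1\leq q\leq b}\frac{1+|F(p_{q,a,b})-F(q0^\omega)|}{q}.$$
These functions are continuous, and $w_{a,b}(F_A)\geq\mu(A\cap(a,b])$ because $1+\lfloor t\rfloor\geq t$. To check $(\dagger)$, let $F_i\to F$, $a_i<b_i$ and $a_i\to\infty$, and fix $q\geq1$. Then $p_{q,a_i,b_i}\to q0^\omega$, so for all large $i$
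$$F_i(p_{q,a_i,b_i})=F(q0^\omega)=F_i(q0^\omega).$$
Hence $w_{a_i,b_i}(F_i)\leq1/q$ for all large $i$. So $(\dagger)$ holds, and Lemma \ref{path} supplies $\Phi$.

For $k>2$ we compose these two maps with the standard sections $e_l:\CN(l)\to\CN(l+1)$ and retractions $r_l:\CN(l+1)\to\CN(l)$, given by
$$e_0(m)=m^\omega,\quad r_0(p)=p(0),\quad e_{l+1}(F)=F\circ r_l,\quad r_{l+1}(G)=G\circ e_l.$$
By induction and Proposition \ref{lim}, they are continuous and $r_l\circ e_l$ is the identity.
\end{proof}

\subsection{The construction over $\R$}
\begin{proof}[Proof of Theorem \ref{three}]
Let $\mathbf 0\in C(\R)$ be the zero function. For $a<b$ and $F\in\CE(2)$ let
$$y_{a,b}(t)=\frac{\min\{1,b|t|\}}{a+1},\qquad w_{a,b}(F)=|F(y_{a,b})-F(\mathbf 0)|.$$
If $a_i\to\infty$, then $y_{a_i,b_i}\to\mathbf 0$ uniformly, so $(\dagger)$ follows from Proposition \ref{lim}. Lemma \ref{path} gives a functional $\Phi\in\CE(3)$. We will show that $\Phi\notin\CI(3)$.

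For $f\in C(\R)$ write $\|f\|=\max_{0\leq t\leq1}|f(t)|$. For $n\geq1$ and $A\in M$ let
$$\phi_n(f)=\min\Bigl\{\tfrac1n,\ \max\bigl\{0,\ 2\,|f(\tfrac1n)-f(0)|-\|f\|\bigr\}\Bigr\},
\qquad F_A(f)=\sum_{n\in A}\phi_n(f).$$
Since $0\leq\phi_n\leq1/n$, the series converges uniformly and $|F_A-F_{A'}|\leq\mu(A\mathbin{\triangle}A')$. So $g(A,f)=F_A(f)$ is continuous on $M\times C(\R)$. We have $F_A(\mathbf 0)=0$, and $\phi_n(y_{a,b})=1/n$ for $a<n\leq b$. Thus $w_{a,b}(F_A)\geq\mu(A\cap(a,b])$, and
\begin{equation}\label{bound}
\Phi(F_A)\geq\mu(A).
\end{equation}

\noindent\emph{Claim:} $g$ satisfies condition $(*)$ of Lemma \ref{real}.

\smallskip
\noindent\emph{Proof of claim:} If $g(A,f)\neq0$, then $\delta=\|f\|/7$ is positive. Choose $m$ with $|f(\frac1n)-f(0)|\leq\delta$ for all $n>m$. If $\|f'-f\|<\delta$ and $n>m$, then
$$2\,|f'(\tfrac1n)-f'(0)|\leq6\delta\leq\|f'\|,$$
so $\phi_n(f')=0$. For such $f'$ we therefore have $g(A',f')=F_A(f')$ for all $A'$ in the clopen set $U=\{A'\;;\;A'\cap(0,m]=A\cap(0,m]\}$. Since $F_A$ is continuous, $g$ varies by less than any given $\epsilon$ on $U\times V$ when $V$ is a small enough neighbourhood of $f$. This proves the claim.

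\smallskip
By Theorem \ref{low} and Lemma \ref{real} with $k=1$, there is a continuous $j:M\to\bar I(2)$ with $\rho_2(j(A))=F_A$. Suppose that $\Phi=\rho_3(x)$ for some $x\in\bar I(3)$. Let $\ell(A)$ be the leading integer of the sequence $x(j(A))\in D$. Then $\ell:M\to\Z$ is continuous, and by \eqref{bound}
$$\mu(A)\leq\Phi(F_A)=\rho_0(x(j(A)))\leq\ell(A)+1.$$
So $\mu$ is bounded on the clopen set $\{A\;;\;\ell(A)=\ell(\emptyset)\}$, contradicting Lemma \ref{erdos}.
\end{proof}

\section{The topological characterization}\label{sec5}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n\leq1$. Then i) and ii) hold by Theorem \ref{low}. The space $\CN(n)$ is $\N$ or $\N^\N$. It is metrizable, so it equals $\mathcal R(\CN(n))$, and it is zero-dimensional. Thus iii) holds.

Let $n\geq2$. Then iii) fails by Theorem \ref{disc}. The sets $\CI(k+1)$ and $\CE(k+1)$ are nonempty, and consist of functions with domains $\CI(k)$ and $\CE(k)$ respectively. So equality at type $k+1$ implies equality at type $k$. By Theorem \ref{three} equality fails at type 3, and hence at type $n+1$. Thus i) and ii) fail.
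\end{proof}

\section{Discussion}\label{sec6}

By Theorems \ref{low} and \ref{three}, $\CI(3)$ is a proper subset of $\CE(3)$, and
$$\Phi(F)=\sup_{n}\ \min_{0=a_0<\dots<a_r=n}\ \sum_{i<r}\bigl|F(y_{a_i,a_{i+1}})-F(\mathbf 0)\bigr|$$
lies in the difference. Only the leading integer of the output entered the proof. So there is not even a continuous map from $\bar I(2)$ to $\Z$ that produces an upper bound for $\Phi(F)$ from a representative of $F$, although such a bound would be allowed to depend on the representative.

Our proof of Normann's equivalence is short because it decides both sides, which was not possible with what was known when \cite{Nor05} was written. The embedding theorems proved there as tools have an interest of their own. We have neither used nor reproved them.

\end{document}
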